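\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{\bf Random nearest neighbor graphs: the quasi-transitive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Put distinct random weights on the edges of a graph and keep the lightest edge at every vertex. Bock--Damron--Hanson proved that, for translation invariant weights on $\ZZ^d$, the resulting nearest neighbor graph has at most two infinite components if $d=2$ and can have any number if $d\ge3$. We determine the possible numbers of infinite components on every quasi-transitive graph, unimodular or not. They form one of the sets $\{0\}$, $\{0,\infty\}$, $\{0,1,2\}$ and $\{0,1,2,\dots,\infty\}$, depending on the number of ends, on amenability of the symmetry group, and on whether the graph excludes a minor. Every possible value is attained by weights that are a factor of i.i.d. In particular, a Cayley graph allows exactly three infinite components if and only if it is amenable, one-ended and nonplanar. The main step is to construct infinitely many disjoint invariant one-ended trees, using clique minors to let the trees cross.
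\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a locally finite simple graph whose edges carry distinct real weights $(\omega(e))_{e\in E}$. Draw an arrow from each vertex along its lightest edge. The arrows form the directed nearest neighbor graph $\cN_D$, and we write $\cN$ for the graph obtained by forgetting their directions. This paper is about the number $N$ of infinite components of $\cN$ when the law of the weights is invariant under a large group of symmetries of $G$.

\subsection{Background}

The model is due to Nanda--Newman \cite{NN}, who showed that $N=0$ for i.i.d.\ weights on $\ZZ^d$. Bock--Damron--Hanson \cite{BDH} assumed only translation invariance. They found that the possible values of $N$ are $0$ for $d=1$, are $0,1,2$ for $d=2$, and are $0,1,\dots,\infty$ for $d\geq3$. They also showed that infinite components on $\ZZ^d$ are one-ended trees, and that forests of such trees can conversely be produced from weights. The problem is therefore closely tied to asking how many invariant one-ended trees fit in a graph.

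Two parts of that question have been answered in greater generality. The first is the existence of one tree. Tim\'ar \cite{Tim} constructed a factor of i.i.d.\ one-ended spanning tree in every amenable one-ended unimodular random graph, and Bowen--Gir\~ao--Jard\'on-S\'anchez--Terlov \cite{BGJT} did so for amenable quasi-transitive actions that need not be unimodular. The second is the planar bound. Garcia-Sanchez classified the numbers of clusters with a given number of ends for stationary forests in the plane \cite{GS1} and for invariant percolation on quasi-transitive planar graphs \cite{GS2}. In the amenable planar case there are at most two one-ended clusters.

In \cite{BDH,GS2}, the amenable examples with three or more one-ended trees live on $\ZZ^d$ with $d\ge3$, where the trees can be put on disjoint sublattices. This leaves open what happens on a given nonplanar graph, which may have no such sublattices, and whose symmetry group may even be a torsion group. We give the answer for every quasi-transitive graph.

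\subsection{Main Results}

Throughout, $G$ is infinite, connected and locally finite, and $\Gamma$ is a closed subgroup of $\mathrm{Aut}(G)$ with finitely many orbits on $V$. Such a graph has one, two or infinitely many ends. We consider laws $\PP$ on $\RR^E$ that satisfy the following analogue of the hypothesis of \cite{BDH}.

\medskip\noindent{\bf Assumption A:}
\begin{enumerate}
\item[{\bf A1.}] $\PP$ is invariant under $\Gamma$.
\item[{\bf A2.}] The weights are a.s.\ distinct.
\end{enumerate}

Let $\cK=\cK(G,\Gamma)$ be the set of $k\in\{0,1,\dots,\infty\}$ such that $\PP(N=k)>0$ for some $\PP$ satisfying {\bf A}. A \emph{factor} is a measurable $\Gamma$-equivariant function of i.i.d.\ uniform labels on $V$. We say that $G$ \emph{excludes a minor} if some finite graph is not a minor of $G$.

\begin{theorem}\label{thm:main}
The set $\cK$ is given by the following list.
\begin{enumerate}
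\item If $G$ has two ends, then $\cK=\{0\}$.
\item If $G$ has infinitely many ends or $\Gamma$ is nonamenable, then $\cK=\{0,\infty\}$.
\item If $G$ has one end, $\Gamma$ is amenable, and $G$ excludes a minor, then $\cK=\{0,1,2\}$.
\item If $G$ has one end, $\Gamma$ is amenable, and every finite graph is a minor of $G$, then $\cK=\{0,1,2,\dots,\infty\}$.
\end{enumerate}
For each $k\in\cK$ there are factor weights satisfying {\bf A} for which $N=k$ a.s.
\end{theorem}

Amenability here is that of the locally compact group $\Gamma$. It is automatic when $G$ has two ends, so exactly one item applies. Item 4 includes some nonamenable graphs, such as the nonunimodular Diestel--Leader graphs. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main} from the next three results.

\begin{theorem}\label{thm:obstruction}
If $\PP$ satisfies {\bf A} and $\PP(1\le N<\infty)>0$, then $G$ has one end and $\Gamma$ is amenable.
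\end{theorem}

The short proof, in Section~\ref{sec:obstruction}, follows the usual link between invariant trees and amenability \cite{BLPS}; see also \cite[Cor.~2.6]{GS2} for the unimodular case.

\begin{theorem}\label{thm:planar}
Suppose that $G$ has one end and excludes a minor, and that $\Gamma$ is amenable. Then $N\le2$ a.s.\ under {\bf A}, and $G$ contains two disjoint factor one-ended trees.
\end{theorem}

This is proved in Section~\ref{sec:planar}. The upper bound reduces to the planar one of \cite{BDH,GS1,GS2} through the structure theorem of Esperet--Giocanti--Legrand-Duchesne \cite{EGL}. Our main contribution is the remaining case.

\begin{theorem}\label{thm:trees}
Suppose that $G$ has one end, that every finite graph is a minor of $G$, and that $\Gamma$ is amenable. Then there is a factor sequence $\mathsf T_1,\mathsf T_2,\dots$ of pairwise vertex-disjoint one-ended trees in $G$.
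\end{theorem}

The proof, in Section~\ref{sec:trees}, has two independent halves. We build infinitely many connected networks of geodesics that may overlap, but so sparsely that no ball of radius $K$ meets more than $m$ of the geodesics. Here $K$ is arbitrary and $m$ does not depend on it. We also show that, when $K$ is large in terms of $m$, any such networks can be made disjoint by local rerouting.

For transitive graphs, the last two items of Theorem~\ref{thm:main} are distinguished by planarity.

\begin{corollary}\label{cor:cayley}
Let $\Gamma$ be transitive; for instance, let $G$ be a Cayley graph of $\Gamma$. Then $3\in\cK$ if and only if $\Gamma$ is amenable and $G$ is one-ended and nonplanar. In that case every $k\in\{0,1,\dots,\infty\}$ occurs.
\end{corollary}

\begin{remark}\label{rem:dependence}
Factors are mixing, so Theorem~\ref{thm:main} provides mixing examples for all possible $k$ on $\ZZ^d$ as well. One cannot ask for finite range dependence. An infinite component contains a ray with monotone weights. A path of $n$ edges contains $\lceil cn\rceil$ edges that lie in one orbit and are far from each other, and under finite range dependence their weights are i.i.d. The path is then monotone with probability at most $2/\lceil cn\rceil!$, and a union bound over paths gives $N=0$ a.s.
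\end{remark}

\subsection{Implications for coalescing walks}

The stationary coalescing walks of Chaika--Krishnan \cite{CK} without bi-infinite trajectories are invariant spanning forests of one-ended trees. If $\Gamma$ is unimodular, the possible numbers of trees in such a forest are exactly the nonzero elements of $\cK$. Indeed, Lemma~\ref{lem:realize} turns a forest into weights, and Section~\ref{sec:upper} extends the infinite components of $\cN$ to a spanning forest. Thus the bound of two coalescence classes on $\ZZ^2$ disappears once diagonal steps are allowed. The same happens on every nonplanar Cayley graph of a one-ended amenable group.

\section{Proofs}

After collecting some tools in Section~\ref{sec:prelim}, we prove Theorems~\ref{thm:obstruction}, \ref{thm:planar} and \ref{thm:trees} in turn, and combine them in Section~\ref{sec:main}.

\subsection{Preliminaries}\label{sec:prelim}

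Write $d$ for the graph distance, $\Delta$ for the maximal degree, and $B(A,r)$ for the set of vertices within distance $r$ of a vertex or set $A$. Put $\beta(r)=\max_x|B(x,r)|$ and fix a vertex $o$. A vertex set is connected if it induces a connected subgraph. A \emph{geodesic} is a finite shortest path, possibly a single vertex. Families of paths may have repeated members. Their unions are taken as graphs, so two members lie in the same component exactly when a chain of intersecting members links them.

Each label can be split into countably many independent ones. Using some of these to break symmetry, we can attach independent labels to finite sets, paths and other finite objects. In a graph of bounded degree, the greedy algorithm run in the order of the labels gives a maximal independent set, or a proper coloring with one more color than the maximal degree. All arbitrary choices below are made with fresh labels in this way, so they are equivariant.

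Fix a left Haar measure on $\Gamma$ and let $\mu(x)$ be the measure of the stabilizer of $x$, normalized by $\mu(o)=1$. For $y\in\Gamma x$, the set $\{g:gx=y\}$ has measure $\mu(x)$. The ratios $\mu(x)/\mu(y)$ are $\Gamma$-invariant, and $\Gamma$ is unimodular exactly when $\mu$ is constant on orbits. We call $\mu(A)=\sum_{x\in A}\mu(x)$ the \emph{volume} of $A$, and say that $A$ is \emph{heavy} if $\mu(A)=\infty$. If $\mathcal O$ is a set of orbit representatives and $F\ge0$ is a random function on $V^2$ with diagonally invariant law, the mass transport principle \cite[Sec.~3]{BLPS} states that
\begin{equation}\label{eq:mtp}
\sum_{v\in\mathcal O}\EE\sum_yF(v,y)=\sum_{v\in\mathcal O}\EE\sum_xF(x,v)\frac{\mu(x)}{\mu(v)}.
\end{equation}

Let $\omega_x$ be the weight of the arrow out of $x$. Along a forward path of $\cN_D$ these weights strictly decrease, unless the path reaches a cycle of length two. So in each component, either all forward paths end in the same two-cycle, or they are all infinite and any two of them merge. In any directed graph, let $C_x$ be the set of vertices from which $x$ can be reached, including $x$.

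\begin{lemma}\label{lem:realize}
Let $F$ be an invariant forest in $G$, not necessarily spanning, whose components are one-ended trees. There are weights satisfying {\bf A} for which $N$ is the number of trees of $F$. They are a factor if $F$ is.
\end{lemma}

\begin{proof}
Direct each tree toward its end. On the graph induced by the vertices outside $F$, take the nearest neighbor graph of i.i.d.\ weights. Its components are finite, as in Remark~\ref{rem:dependence}. Let each isolated vertex of this induced graph point to one of its neighbors in $F$. Now all out-degrees are one, there are no directed cycles of length three or more, and all $C_x$ are finite. By \cite[Thm.~1.4]{BDH} and its proof, any such directed graph is $\cN_D$ for the following weights. With $(\xi_e)$ i.i.d.\ uniform on $[0,1]$, set $\omega(e)=1/(|C_x|+\xi_e)$ if $e$ carries the arrow out of $x$, and $\omega(e)=1+\xi_e$ if $e$ carries no arrow. This rule is equivariant.
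\end{proof}

Suppose that $G$ has one end and $\Gamma$ is amenable. Then $G$ has a factor one-ended spanning tree, by \cite{Tim} in the unimodular case and \cite[Cor.~1.3]{BGJT} in general. Direct it toward its end, keep the arrow out of $x$ only if $|C_x|<p$, and let $\cP_p$ be the partition into components. Then
\begin{equation}\label{eq:exhaust}
\begin{gathered}
\text{the parts of }\cP_p\text{ are finite, }\cP_p\text{ refines }\cP_{p+1},\\
\text{and every finite set lies in a single part for large }p.
\end{gathered}
\end{equation}

A \emph{nest} is a decreasing sequence $U_1\supset U_2\supset\cdots$ of infinite connected subsets of $V$ with empty intersection. The next lemma adapts the multiscale construction of \cite{Tim}.

\begin{lemma}\label{lem:nest}
Suppose that $G$ has one end and $\Gamma$ is amenable. If $(U_n)$ is a factor nest, then $U_1$ contains a factor one-ended tree.
\end{lemma}

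\begin{proof}
We construct integers $1=n_1<n_2<\cdots$ and forests $F_i$ in $U_1$ such that $F_i$ contains $U_{n_i}$, and each tree of $F_i$ is finite and has exactly one vertex, its root, in $U_{n_i}$. Let $F_1$ be $U_1$ with no edges.

Given $F_i$, take parameters $p$, $n>n_i$ and $h$. The \emph{blocks} are the components of the sets $U_{n_i}\cap P$, $P\in\cP_p$, except that a component meeting $U_n$ is broken into single vertices. Contract each block in the graph induced by $U_{n_i}$, and keep the blocks within distance $h$ of $U_n$ in the contracted graph. Take a spanning tree of each kept block, and join each kept block outside $U_n$ by one edge to a block one step closer to $U_n$. Finally, add the trees of $F_i$ rooted in kept blocks. This defines $F_{i+1}$, with $n_{i+1}=n$.

To choose the parameters, take $s_i\ge i$ such that $B(o,s_i)$ meets $U_{n_i}$ with probability at least $1-2^{-i-1}$. The roots of the trees of $F_i$ meeting $B(o,s_i)$ lie in a finite connected subset of $U_{n_i}$. So we can take $p$, then $n$, then $h$ so large that, with probability at least $1-2^{-i}$, the ball meets $F_i$ and all these roots lie in one kept block. By Borel--Cantelli, the set $V_\infty$ of vertices belonging to every $F_i$ is a.s.\ nonempty, and any two of its vertices are eventually in the same tree.

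For $x\in V_\infty$, the trees of $F_i$ containing $x$ increase with $i$, and their union is a tree on $V_\infty$ that does not depend on $x$. Any edge of the union that leaves the $i$th tree does so at its root, and the roots go to infinity because $\bigcap U_n=\emptyset$. Every ray from $x$ therefore passes through all the roots, and the union has exactly one end.
\end{proof}

The last tool is a standard compactness statement.

\begin{lemma}\label{lem:cuts}
Suppose that $G$ has one end. There are integers $b(\lambda)$ and $f(\lambda,u)\ge u$ such that, whenever $X\subset V$ and $|X|\le\lambda$,
\begin{enumerate}
\item at most $b(\lambda)$ vertices of $G$ lie outside the infinite component of $G-X$, and
\item any two vertices of this component that lie in a ball $B(x,u)$ are joined by a path in $B(x,f(\lambda,u))\setminus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for large $f$, two vertices of $B(x,u)\setminus X$ whose components in $G-X$ both have more than $f$ vertices are joined in $B(x,f)\setminus X$. If not, by quasi-transitivity there are fixed $x,y,y'$ and sets $X_f$ violating this for infinitely many $f$. Along a subsequence, $X_f$ converges pointwise to a finite set $X$, and $X\subset X_f$ eventually. The components of $y$ and $y'$ in $G-X$ are infinite, so a finite path joins $y$ to $y'$ in $G-X$. It avoids $X_f$ for large $f$, a contradiction. This proves the claim and item 2.

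Let $H$ be a finite component of $G-X$, and let $X'$ be the set of vertices of $X$ adjacent to the infinite component. The component $H'\supset H$ of $G-X'$ is finite and adjacent to some $x\in X'$. The claim, applied to $X'$ with $u=1$, gives $|H'|\le f(\lambda,1)$. There are at most $\lambda\Delta$ choices of $H$, so item 1 follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:obstruction}}\label{sec:obstruction}

Condition on the invariant event $\{1\le N<\infty\}$ and choose an infinite component $\mathcal C$ uniformly. The pair $(\omega,\mathcal C)$ has an invariant law. All orbits are infinite, so there is no invariant random set of two vertices. Hence $\mathcal C$ has no two-cycle, and its forward paths are infinite and merge.

After an increasing transformation, the weights lie in $(0,1)$. Let $I=\inf_{x\in\mathcal C}\omega_x$, which is not attained. The sets $U_n=\{x\in\mathcal C:\omega_x<I+1/n\}$ are nonempty and closed under following arrows, so they form an invariant nest.

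Suppose that removing a finite set $S$ from $G$ leaves two infinite components. Each contains balls of every radius. By invariance, $\PP(U_n\cap B(x,R)=\emptyset)\to0$ as $R\to\infty$, uniformly in $x$. So $U_n$ a.s.\ meets both components, and therefore meets $S$. This holds for all $n$, contradicting $\bigcap U_n=\emptyset$. Thus $G$ has one end.

For $x\in V$, choose uniformly a nearest vertex of $\mathcal C$ and consider the uniform measure on the first $n$ vertices of its forward path. Let $\nu_x^n$ be the expectation of this measure. Then $\nu^n_{gx}=g\nu^n_x$, and $\|\nu^n_x-\nu^n_y\|_1\to0$ since forward paths merge. Any weak$^*$ limit point of $(\nu_o^n)$ is a $\Gamma$-invariant mean on $V$. The existence of such a mean is equivalent to amenability of $\Gamma$ \cite[Sec.~3]{BLPS}. \qed

\subsection{Proof of Theorem~\ref{thm:planar}}\label{sec:planar}

\subsubsection{Reduction to a planar graph}

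For $A\subset V$, the \emph{torso} $G_A$ is the graph on $A$ in which two vertices are adjacent if a path of $G$ joins them with no interior vertex in $A$. The intersection of a connected subset of $G$ with $A$ is connected in $G_A$.

\begin{lemma}\label{lem:torso}
If $G$ has one end and excludes a minor, there is a $\Gamma$-invariant set $A$ such that the components of $G-A$ have bounded size and $G_A$ is planar and $3$-connected.
\end{lemma}

\begin{proof}
Consider any tree-decomposition of $G$ with bounded adhesion. By Lemma~\ref{lem:cuts}, each edge of the decomposition tree splits $G$ into a side of bounded size and an infinite side. Direct the edge toward the latter. No node has two outgoing edges. There is no infinite directed path, since the small sides along it would exhaust $V$. So there is a unique sink, and the complement of its bag has components of bounded size. In particular this bag is infinite, so $G$ does not have bounded treewidth.

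By \cite[Thm.~1.2]{EGL}, a quasi-transitive graph excluding a minor has an $\mathrm{Aut}(G)$-invariant tree-decomposition of adhesion at most three whose torsos are planar or have bounded treewidth. The bag of its sink is $\Gamma$-invariant. The torso of this bag is locally finite, quasi-transitive and quasi-isometric to $G$. It has one end, so it has unbounded treewidth, and is therefore planar.

This torso has an invariant tree-decomposition of adhesion at most two whose torsos are minors of it and are either $3$-connected or finite (the Tutte decomposition; see \cite{DSS} and \cite[Sec.~1]{EGL}). Take $A$ to be the bag of its sink.
\end{proof}

By Babai's theorem \cite[Thm.~4.2]{Bab}, a $3$-connected one-ended quasi-transitive planar graph has a locally finite embedding in the Euclidean or hyperbolic plane in which all faces are bounded by cycles and all automorphisms extend to isometries. Apply this to $G_A$. Then $\Gamma$ maps onto a discrete cocompact group of isometries, with compact open kernel. It follows that $\Gamma$ is unimodular. Since $\Gamma$ is amenable, the plane is Euclidean.

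\subsubsection{The upper bound}\label{sec:upper}

For unimodular $\Gamma$, all sets $C_x$ in $\cN_D$ are finite. We recall the argument of \cite[Thm.~1.1]{BDH}. Let each vertex send unit mass to each vertex of the two-cycle ending its forward path, if there is one. Separately, for each rational $q$, let it send unit mass to the last vertex $y$ on its forward path with $\omega_y\geq q$, if there is one. If some $C_x$ were infinite, one of these transports would bring infinite mass to a vertex, contradicting \eqref{eq:mtp}.

So the infinite components of $\cN$ are one-ended trees. If there are any, let each other vertex point to a neighbor that is closer to their union. By \eqref{eq:mtp}, only finitely many vertices become attached at any given vertex. We obtain an invariant spanning forest of $G$ with $N$ one-ended trees.

Suppose that $\PP(N\ge3)>0$ and condition on this event. The trees partition $A$ into at least three infinite parts, each connected in $G_A$. Since the trees are one-ended, for every part $S$ and finite $Z\subset A$,
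\begin{equation}\label{eq:oneend}
\text{some cofinite subset of }S\text{ is connected in }G_A\text{ and avoids }Z.
\end{equation}

Consider the dual edges that cross edges of $G_A$ joining different parts. They contain no cycle, because no part is finite, and no dual vertex meets exactly one of them. They thus form a forest without leaves. In a disc of radius $R$, the number of its vertices of degree at least three is at most the number of its edges crossing the boundary, which is $O(R)$. By invariance there are a.s.\ no such vertices, as in \cite{BK}. So the forest is a disjoint union of doubly-infinite paths, and all edges crossed by one of these paths join the same two parts.

Some part $S$ is adjacent to two other parts $S'$ and $S''$. Take a doubly-infinite self-avoiding path $\alpha$ of $G_A$ made of a ray in $S'$, a finite path in $S$, and a ray in $S''$. The dual path that crosses the edge of $\alpha$ between $S'$ and $S$ crosses $\alpha$ nowhere else, so its two tails lie on opposite sides of $\alpha$. Every edge it crosses has an endpoint in $S$, and $S\cap\alpha$ is finite. Hence $S$ has infinitely many vertices on each side of $\alpha$. This contradicts \eqref{eq:oneend} with $Z=S\cap\alpha$, and proves that $N\le2$.

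\subsubsection{Two trees}

Send each vertex of $G$ to the barycenter of its nearest vertices in $A$. This gives an equivariant quasi-isometry $\pi:V\to\RR^2$. For large $L$, choose a maximal set of vertices whose images are at mutual distances at least $L$. Form the Delaunay triangulation of these images, breaking ties with labels. Its triangles have sides at least $L$ and circumradius at most $2L$, so their angles are bounded below by an absolute constant.

The triangulation is an amenable one-ended unimodular random graph, so it has a factor one-ended spanning tree $\tau$ \cite{Tim}. By planar duality, the dual edges not crossing $\tau$ form a one-ended spanning tree $\tau^*$ of the dual. Draw each edge of $\tau^*$ from the barycenter of a triangle to the midpoint of a side and on to the next barycenter. By the angle bound, the drawings of $\tau$ and $\tau^*$ are at distance at least $\eta L$, where $\eta>0$ is absolute.

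Assign to each vertex of these trees a vertex of $G$ with a nearby image. Replace each drawn edge by a path of $G$ that joins the assigned vertices and whose image stays within distance $c$ of the drawn edge. Here $c$ does not depend on $L$, so we may take $\eta L>2c$. The paths coming from $\tau$ are then disjoint from those coming from $\tau^*$. In each tree, directed toward its end, the subtrees $\{x:|C_x|\ge n\}$ give a nest in $G$. Apply Lemma~\ref{lem:nest} to the two nests. \qed

\subsection{Proof of Theorem~\ref{thm:trees}}\label{sec:trees}

We assume the hypotheses of the theorem throughout this section. A family of geodesics is \emph{$(K,m)$-sparse} if every ball of radius $K$ meets at most $m$ of its members. Colors are positive integers. The two halves of the proof are as follows.

\begin{proposition}\label{prop:uncross}
For every $m$ there is $K$ with the following property. Let $\cG$ be a $(K,m)$-sparse family of colored geodesics such that, for each color, the union of the members of that color has only infinite components. Then there are nonempty connected sets $\gamma^*\subset B(\gamma,K)$, $\gamma\in\cG$, such that
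\begin{enumerate}
\item $\gamma_1^*\cap\gamma_2^*=\emptyset$ if $\gamma_1$ and $\gamma_2$ have different colors, and
\item $\gamma_1^*\cap\gamma_2^*\ne\emptyset$ if $\gamma_1$ and $\gamma_2$ have the same color and intersect.
\end{enumerate}
If $\cG$ is a factor, these sets can be chosen as a factor.
\end{proposition}

\begin{proposition}\label{prop:network}
There is $m$ such that, for every $K$, there is a factor $(K,m)$-sparse family of colored geodesics with the following property. For each color $c$, it has factor subfamilies $\cG_{c,1}\supset\cG_{c,2}\supset\cdots$, where $\cG_{c,1}$ consists of all members of color $c$, the union of each $\cG_{c,n}$ is infinite and connected, and no member belongs to all the $\cG_{c,n}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take $m$ from Proposition~\ref{prop:network} and then $K$ from Proposition~\ref{prop:uncross}. Put $U_{c,n}=\bigcup_{\gamma\in\cG_{c,n}}\gamma^*$. Each vertex lies in at most $m$ sets $\gamma^*$, so $(U_{c,n})_{n\geq1}$ is a nest for each $c$. The sets $U_{c,1}$ are disjoint, and Lemma~\ref{lem:nest} gives a one-ended tree in each.
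\end{proof}

\subsubsection{Local rerouting}

We first show that many disjoint paths can run alongside a geodesic.

\begin{lemma}\label{lem:tube}
For every $M$ there is $r$ such that, for any geodesic $I$ with ends $p,p'$, the set $B(I,r)$ contains $M$ disjoint paths from $B(p,r)$ to $B(p',r)$. Each such path passes within distance $2r$ of every vertex of $I$.
\end{lemma}

\begin{proof}
Put $b=b(M)$ and $r=f(M,b+1)$, and let $|X|<M$. For each $v\in I$, the ball $B(v,b)$ has more than $b$ vertices, so it contains a vertex of the infinite component of $G-X$. By Lemma~\ref{lem:cuts}, the vertices chosen for consecutive $v$ are joined in $B(I,r)\setminus X$. Menger's theorem now gives the paths. As one of them is traversed, vertices of $I$ within distance $r$ of the current position can be chosen to move from $p$ to $p'$ in steps of length at most $2r+1$. This gives the last assertion.
\end{proof}

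Clique minors enter through the following theorem of Robertson--Seymour \cite[Sec.~5]{RS}.

\begin{quote}
Let $Z$ be a set of vertices of a finite graph $H$, and let $D_1,\dots,D_t$ be disjoint, connected, pairwise adjacent vertex sets with $t\ge2|Z|$. Suppose that no set $X$ of fewer than $|Z|$ vertices separates $Z$ from a set $D_i$ disjoint from $X$. Then, for every partition of $Z$, there are disjoint connected subgraphs of $H$, one containing each class.
\end{quote}

\begin{lemma}\label{lem:switch}
For all $w$ and $\rho$ there is $R=R(w,\rho)>\rho$ with the following property. Let $x\in V$, and consider at most $w$ disjoint colored paths, none with an end in $B(x,R)\setminus B(x,\rho)$. Call their ends outside $B(x,R)$ \emph{outer}. There are disjoint sets $A_c$, contained in the union of $B(x,R)$ and the paths, such that $A_c$ contains the outer ends of color $c$. Two of these ends lie in the same component of $A_c$ if they belong to the same path, or to two paths that both meet $B(x,\rho)$.
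\end{lemma}

\begin{proof}
Put $\lambda=2w$, $b=b(\lambda)$ and $t=2\lambda+b$. Since $K_t$ is a minor of $G$ and $G$ is quasi-transitive, there is $s_0\ge\rho$ such that every ball of radius $s_0$ contains $t$ disjoint, connected, pairwise adjacent sets. Fix such sets $D_1,\dots,D_t$ in $B(x,s_0)$. Define
\[
s_{j+1}=\max\{f(\lambda,s_j+1),\,s_j+b+1\},\qquad R=s_{w+1}.
\]
There is $j\le w$ such that none of the paths has its distance from $x$ in $(s_j,s_{j+1}]$. Keep unchanged the paths that miss $B(x,s_{j+1})$. All other paths meet $B(x,s_j)$.

From each outer end $e$ of one of these other paths, walk along the path until it first enters $B(x,s_j+1)$. These walks are disjoint. Let $z_e$ be the first vertex of the walk in $B(x,s_{j+1})$, and let $P_e$ be the part of the walk from $z_e$ on. Let $Z$ be the set of all $z_e$, and let $H$ be the graph induced by $B(x,s_{j+1})\cup\bigcup_eP_e$.

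Suppose that $|X|<|Z|$, so that $|X|<\lambda$. Some $P_e$ avoids $X$. It has more than $b$ vertices, so it lies in the infinite component of $G-X$. The sets $D_i$ that avoid $X$ have a connected union with more than $b$ vertices, so they lie in that component too. These sets and the last vertex of $P_e$ are in $B(x,s_j+1)$. By Lemma~\ref{lem:cuts}, each of them is joined to $P_e$ in $B(x,s_{j+1})\setminus X$, and hence to $z_e$ in $H-X$.

We may therefore apply the Robertson--Seymour theorem to the partition of $Z$ by color. Let $A_c$ consist of the resulting connected set for color $c$, the walks of color $c$ before their vertices $z_e$, and the unchanged paths of color $c$. The last two kinds of pieces avoid $H$, so the sets $A_c$ are disjoint.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:uncross}}

Put $M=(22m)^2$ and take $r$ from Lemma~\ref{lem:tube}. Set $a=2r+1$ and $w=5m\beta(r)$. Step 2 will give an integer $J$ depending only on $M$. Define
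\[
\rho_0=a+1,\qquad R_j=R(w,3\rho_j),\qquad\rho_{j+1}=10R_j,\qquad L=\rho_{J+1},\qquad K=10L.
\]

\medskip\noindent{\it Step 1: Segments.}
Cut each member of $\cG$ into consecutive pieces of length $L$ and at most one shorter piece. A ball of radius $K$ meets at most $22m$ pieces. Whenever two pieces of the same color intersect, cut both at one of their common vertices. Call the resulting colored geodesics \emph{segments}. A ball of radius $K$ meets at most $M$ segments. Each member of $\cG$ is a chain of segments sharing ends, and intersecting members of the same color contain segments with a common end. Give each segment a rank in $\{1,\dots,M\}$ so that segments within distance $L$ of each other have different ranks.

\medskip\noindent{\it Step 2: Tracks and posts.}
In increasing order of rank, we select on each segment $(v_0,\dots,v_n)$ some subpaths, called \emph{tracks}, and some vertices, called \emph{posts}. Call a track \emph{old} if it comes from a segment of lower rank. Start with $i=0$ and repeat the following while $i\le n$.
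\begin{itemize}
\item If $v_i$ is within distance $a$ of an old track $I$, choose one such $I$ and let $j$ be the last index with $d(v_j,I)\le a$. Make $v_i$ and $v_j$ posts and replace $i$ by $j+a+1$.
\item Otherwise, take $j$ maximal such that $v_i,\dots,v_j$ are all at distance more than $a$ from all old tracks. Make this subpath a track, make its ends posts, and replace $i$ by $j+1$.
\end{itemize}
Finally, make $v_n$ a post. Distinct tracks are at distance more than $a$. For two tracks on the same segment, this holds because a step of the first kind separates them. Moreover,
\begin{equation}\label{eq:posts}
\begin{gathered}
\text{consecutive posts of a segment are within distance }a+1\text{ of each other,}\\
\text{or are both within distance }a\text{ of a common track.}
\end{gathered}
\end{equation}

A segment uses each old track at most once. If segments of lower rank have at most $q$ tracks each, it therefore has at most $Mq+1$ tracks and $4Mq+3$ posts. By induction on the rank, every ball of radius $L$ contains at most $J$ posts, where $J$ depends only on $M$.

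\medskip\noindent{\it Step 3: Hubs.}
For each post $x$, let $j(x)\le J$ be the least $j$ such that no post has its distance from $x$ in $(\rho_j,\rho_{j+1}]$. Write $\rho_x=\rho_{j(x)}$ and $R_x=R_{j(x)}$. For $j=J,\dots,0$ in turn, consider the posts with $j(x)=j$ that are not within distance $\rho_y$ of a previously chosen hub $y$. Choose as \emph{hubs} a maximal subset of them with mutual distances more than $\rho_j$.

If $x\ne y$ are hubs and $j(x)\ge j(y)$, then $d(x,y)>\rho_x$, and hence $d(x,y)>10R_x$. So the balls $B(x,4R_x)$ around hubs are disjoint. Every post lies in $B(x,\rho_x)$ for a unique hub $x$, and we say that it \emph{belongs} to $x$. All posts within distance $10R_x$ of a hub $x$ belong to $x$.

Discard each track whose ends belong to the same hub $x$. Such a track lies in $B(x,2\rho_x)$, so all posts within distance $a$ of it belong to $x$. By \eqref{eq:posts}, two consecutive posts of a segment that belong to different hubs are both within distance $a$ of a track that was not discarded.

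\medskip\noindent{\it Step 4: Strands.}
At most $M$ colors occur on the segments within distance $a$ of a remaining track. For each of these colors, take one of the disjoint paths that Lemma~\ref{lem:tube} provides along the track, and call it a \emph{strand} of that color. All strands are disjoint, since tracks are more than $2r$ apart. As $\rho_x+a+2r\le3\rho_x$, we obtain the following.
\begin{equation}\label{eq:strand}
\begin{gathered}
\text{If consecutive posts of a segment of color }c\text{ belong to hubs }x\ne y,\\
\text{then some strand of color }c\text{ meets both }B(x,3\rho_x)\text{ and }B(y,3\rho_y).
\end{gathered}
\end{equation}

\medskip\noindent{\it Step 5: Rerouting.}
Fix a hub $x$. Each end of a strand lies in $B(x,3\rho_x)$ or outside $B(x,2R_x)$, and each strand has an end of the second kind. An \emph{arc} at $x$ is a maximal subpath of a strand in $B(x,2R_x)$ that meets $B(x,R_x)$. Each arc has an end at distance $2R_x$ from $x$, so it has more than $R_x$ vertices. Its other end is at the same distance or lies in $B(x,3\rho_x)$.

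The strands lie within distance $r$ of the members of $\cG$, which are geodesics. By sparseness, the strands have at most
\[
m(4R_x+2r+1)\beta(r)\le wR_x
\]
vertices in $B(x,2R_x)$. Hence there are at most $w$ arcs at $x$. Replace them by the sets given by Lemma~\ref{lem:switch}, and do this at all hubs. Different colors remain disjoint, because the rest of the strands avoid the arcs and the balls $B(x,R_x)$.

If an arc of color $c$ meets $B(x,3\rho_x)$, let $Q_c(x)$ be the component of the replacement set of color $c$ at $x$ that contains the outer ends of all such arcs. This set is defined whenever a post of a segment of color $c$ belongs to $x$. Indeed, that segment lies in an infinite component of color $c$, so some chain of consecutive posts leads from $x$ to another hub, and \eqref{eq:strand} applies at the first change of hub.

In the situation of \eqref{eq:strand}, the sets $Q_c(x)$ and $Q_c(y)$ are joined by a path of color $c$. To find it, follow the strand from its arc at $x$ to its arc at $y$. Any arc met on the way has two outer ends, which are still connected in the replacement set. This path stays within distance $a+L+r+4R_J\le K$ of the segment.

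For $\gamma\in\cG$ of color $c$, let $\gamma^*$ be the union of these paths and of the sets $Q_c(x)$, over the posts of the segments of $\gamma$. It is connected and lies in $B(\gamma,K)$. Item 1 holds because the colors are disjoint. Item 2 holds because intersecting members of the same color share a post. \qed

\subsubsection{Combs}

The networks of Proposition~\ref{prop:network} will be made of finite pieces that have small volume but are likely to meet one another. Put $O=\Gamma o$.

\begin{lemma}\label{lem:comb}
There is $m_0$ such that, for every $K$, there is an integer $C$ with the following property. For each integer $T\ge C$, there are a \emph{stem} and \emph{teeth} $t_{il}$, $1\le i,l\le T$, each a finite family of geodesics with connected union, such that:
\begin{enumerate}
\item Each tooth meets the stem and contains a vertex $z_{il}\in O$, its \emph{tip}. The $T^2$ tips are distinct and satisfy $1\le\mu(z_{il})\le C$.
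\item For any $l_1,\dots,l_T$, the \emph{comb} made of the stem and the teeth $t_{1l_1},\dots,t_{Tl_T}$ is $(K,m_0)$-sparse, has at most $CT^5$ vertices, and has volume at most $CT^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implicit constants may depend on $K$, but not on $T$.

\medskip\noindent{\it Case 1: $\Gamma$ is unimodular.}
Here $\mu$ is bounded and equals one on $O$. By the theorems of Gromov and Trofimov, a quasi-transitive graph has growth either faster than every polynomial or of integer polynomial degree, and degree one means two ends \cite[Sec.~5]{Woe}. So $G$ has at least quadratic growth. Choose $s>K$, of order $\sqrt T$, such that every ball of radius $s$ contains at least $T$ vertices of $O$. Let the stem be a geodesic of length $5sT$, and let $v_1,\dots,v_T$ lie on it at spacing $5s$. Let $t_{i1},\dots,t_{iT}$ be geodesics from $v_i$ to distinct vertices of $O\cap B(v_i,s)$. Teeth with different $i$ are more than $2K$ apart, so the claim holds with $m_0=2$.

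\medskip\noindent{\it Case 2: $\Gamma$ is not unimodular.}
Now $\mu$ is unbounded on $O$. Let $\kappa\ge2$ bound the ratio of its values at adjacent vertices of $G$. For $x,y\in O$, write $x\rightsquigarrow y$ if $d(x,y)\le D$ and $\mu(y)\ge2\mu(x)$. Given $D_0$, we can take $D$ so large that any two vertices of $O$ within distance $D_0$ have a common successor. Fix $D$, independently of $K$, so that the graph of this relation is connected. That graph is quasi-isometric to $G$, so it has one end.

Let $\Lambda(x)$ be the set of vertices reachable from $x$ by directed paths, including $x$. We claim that $\Lambda(x)\setminus\Lambda(y)$ is infinite for some $x\rightsquigarrow y$. Otherwise, since there are finitely many orbits of such pairs, there is $R$ with $\Lambda(x)\setminus\Lambda(y)\subset B(x,R)$ whenever $x\rightsquigarrow y$. Consider $S=\{x:o\in\Lambda(x)\}$. If $x\rightsquigarrow y$ and exactly one of $x,y$ is in $S$, then $o\in\Lambda(x)\setminus\Lambda(y)$, so $d(x,o)\le R$. Thus $S$ has finite boundary. But $S$ is infinite, as every vertex has a predecessor, and its complement contains all vertices of $O$ with $\mu>1$. This contradicts one-endedness and proves the claim.

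Translate the pair so that it is $o\rightsquigarrow go$ with $g\in\Gamma$. By K\"onig's lemma there is an infinite directed path $P$ from $o$ that avoids $\Lambda(go)$. Put $x_i=g^io$ for $i\in\ZZ$. The path $g^iP$ lies in $\Lambda(x_i)\setminus\Lambda(x_{i+1})$, and the sets $\Lambda(x_i)$ decrease, so these paths are pairwise disjoint. For $i=-K,-2K,\dots,-T^4K$, stop $g^iP$ at its first vertex with $\mu\ge1$. This vertex, its tip, has $\mu\le\kappa^D$, and the stopped path has $O(T^4)$ vertices.

Choose $T^2$ of these $T^4$ paths uniformly at random, and put $K'=(D+1)K$. Only $O(T^8)$ balls of radius $K'$ meet any of the paths, and each meets $O(1)$ of them. Five given paths are all chosen with probability at most $T^{-10}$. So, for large $T$, there is a choice for which no ball of radius $K'$ meets five chosen paths. Fix it.

On each chosen path, retain the first vertex, every $K$th vertex after it, and the tip. Join consecutive retained vertices by geodesics of $G$. These are the teeth, indexed in any way. The stem consists of geodesics joining consecutive vertices of $x_{-T^4K},\dots,x_{-2K},x_{-K}$.

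If one of these geodesics meets $B(x,K)$, its first vertex lies in $B(x,K')$, so the value of $\mu$ there is within a factor $\kappa^{K'}$ of $\mu(x)$. Along a tooth or the stem, the values at successive first vertices grow by a factor of at least $2^K$. Hence $B(x,K)$ meets at most $2(D+1)\log_2\kappa+1$ geodesics of any one tooth or of the stem. It also meets at most four teeth. This gives a value of $m_0$ independent of $K$. Summing a geometric series shows that the stem and each tooth have volume $O(1)$. So a comb has volume $O(T)$ and $O(T^5)$ vertices.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:network}}

We prove the proposition with $m=30m_0+1$. Fix $K$, take $C$ from Lemma~\ref{lem:comb}, and put $T_j=(2C)^j$. The constants $C_1,C_2,\dots$ do not depend on $j$.

\medskip\noindent{\it Step 1: Poisson combs.}
For each \emph{level} $j\ge1$ and each color $c\le j$, take an independent Poisson process on $\Gamma$ whose intensity is $T_j^{-7/4}$ times Haar measure. For each of its points $g$, form a comb with $T=T_j$ from independent uniform indices $l_1,\dots,l_T$, and move the comb by $g$. The resulting family can be sampled as a factor: for each $x\in O$, the points with $go=x$ give a Poisson number of finite objects, independently for different $x$ and with equivariant laws.

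The expected number of combs of level $j$ and a given color that contain a given vertex is at most $T_j^{-7/4}\cdot CT_j^{3/2}=CT_j^{-1/4}$. So the number of combs of level at least $j$ that meet a given ball of radius $2K$ is Poisson, with mean at most
\[
\beta(2K)\sum_{i\ge j}iCT_i^{-1/4}\le C_1T_j^{-1/5}.
\]
Call a comb of level $j$ \emph{crowded} if one of its vertices is within distance $2K$ of at least $30$ other combs of level at least $j$. A fixed comb of level $j$ added to the process is crowded with probability at most
\begin{equation}\label{eq:crowded}
CT_j^5\,(C_1T_j^{-1/5})^{30}=C_2/T_j.
\end{equation}
A ball of radius $K$ meets at most $30$ uncrowded combs, as we see by considering one of lowest level. The geodesics of the uncrowded combs thus form a $(K,30m_0)$-sparse family.

\medskip\noindent{\it Step 2: Heavy components.}
Let $W_{c,n}$ be the union of the heavy components of the graph formed by the uncrowded combs of color $c$ and level at least $n$. Then $W_{c,n+1}\subset W_{c,n}$. We show that $W_{c,n}$ is a.s.\ nonempty.

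Let $j\ge c$ and let $Y\subset O$ be a fixed set of $T_{j-1}$ vertices. For $g\in\Gamma$, let $p(g)$ be the expected number of tips in $Y$ of the random level $j$ comb moved by $g$. The possible tips are distinct, so $p(g)\le|Y|/T_j\le1$. The teeth are chosen independently, so the probability of having a tip in $Y$ is at most $p(g)$ and at least $1-e^{-p(g)}\ge p(g)/2$. Also
\[
\int_\Gamma p(g)\,dg=\frac{|Y|}{T_j}\sum_{i,l}\mu(z_{il})\in\big[\,|Y|T_j,\ C|Y|T_j\,\big].
\]
Therefore the number of combs of color $c$ and level $j$ with a tip in $Y$ is Poisson, with mean between $T_j^{1/4}/(4C)$ and $T_j^{1/4}$. By the Mecke formula and \eqref{eq:crowded}, the probability that there is no such comb, or that one of them is crowded, is at most
\[
\varepsilon_j=\exp\big(-T_j^{1/4}/(4C)\big)+C_2T_j^{-3/4}.
\]

Start at a level $j_0\ge\max\{c,n\}$ with a fixed set $Y_{j_0-1}\subset O$ of size $T_{j_0-1}$. For $j\geq j_0$, choose uniformly a comb of color $c$ and level $j$ with a tip in $Y_{j-1}$, and let $Y_j$ be its set of $T_j$ tips. The set $Y_{j-1}$ is independent of all combs of level at least $j$. So, with probability at least $1-\sum_{j\ge j_0}\varepsilon_j$, this continues forever and uses only uncrowded combs.

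The union of the chosen combs is connected. The values of $\mu$ at the tips of one comb differ by a factor of at most $C$, so $\min_{Y_j}\mu\ge C^{-1}\min_{Y_{j-1}}\mu$. Since $|Y_j|=(2C)^j$, we get $\mu(Y_j)\to\infty$, and the union is heavy. Letting $j_0\to\infty$ shows that $W_{c,n}\neq\emptyset$ a.s.

\medskip\noindent{\it Step 3: Bridges.}
A \emph{bridge} is a triple $(c,n,\gamma)$, where $c,n\ge1$ and $\gamma$ is a geodesic of length $|\gamma|\ge1$. Independently of the combs and of each other, make bridges \emph{active} with probability $2^{-c-n}(4\Delta)^{-|\gamma|}$, and toss a fair coin for each. Every vertex a.s.\ lies on finitely many active bridges. A bridge is \emph{accepted} if it is active, its coin shows heads, and no other active bridge is within distance $2K$ of it. A ball of radius $K$ meets at most one accepted bridge.

Fix $c$ and $n$. Let $\mathcal A_{c,n}$ be the multigraph whose nodes are the components of $W_{c,n}$ and whose edges are the accepted bridges $(c,n,\gamma)$ with both ends in $W_{c,n}$. We show that it is a.s.\ connected, by a weighted form of the Burton--Keane argument \cite{BK}; compare \cite{CTT}.

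First, $\mathcal A_{c,n}$ a.s.\ has no cut edge. Let $\cP_p$ be as in \eqref{eq:exhaust}. Suppose that both ends of a cut edge lie in $P\in\cP_p$. Removing the edge splits its component of $\mathcal A_{c,n}$ into two sides, which we regard as subsets of $W_{c,n}$. Call an end of the edge \emph{$p$-marked} if its side has no more volume in $P$ than the other side has. At least one end is $p$-marked.

For each node $H$, the set $H\cap P$ contains at most one $p$-marked vertex. Indeed, two such vertices would come from distinct cut edges at $H$. Their far sides $S$ and $S'$ are disjoint from each other and from $H$, so we would have both
\[
\mu(H\cap P)+\mu(S'\cap P)\le\mu(S\cap P)\quad\text{and}\quad\mu(H\cap P)+\mu(S\cap P)\le\mu(S'\cap P),
\]
which is impossible. Let every vertex of $H\cap P$ send unit mass to the $p$-marked vertex of $H\cap P$, if there is one. Writing $H_v$ and $P_v$ for the node and the part containing $v$, we find from \eqref{eq:mtp} that
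\[
\EE\Big[\mathbf 1_{\{v\text{ is }p\text{-marked}\}}\frac{\mu(H_v\cap P_v)}{\mu(v)}\Big]\le|\mathcal O|\qquad\text{for all }v\in V.
\]
On the event $v\in W_{c,n}$, the node $H_v$ is heavy, so $\mu(H_v\cap P_v)\uparrow\infty$ as $p\to\infty$. Hence $\PP(v\text{ is }p\text{-marked})\to0$. A cut edge has a $p$-marked end for all large $p$, so any given bridge is a cut edge with probability zero.

Now suppose that, with positive probability, two fixed vertices $x,y$ lie in $W_{c,n}$ and in different components of $\mathcal A_{c,n}$. Fix a geodesic $\gamma$ from $x$ to $y$ and modify the configuration as follows. Deactivate all bridges other than $(c,n,\gamma)$ within distance $2K$ of $\gamma$. Turn to tails the coins of all active bridges within distance $2K$ of a bridge just deactivated. Finally, make $(c,n,\gamma)$ active with heads. This bridge is now accepted, and no other bridge has become accepted, so it is a cut edge. We have changed finitely many independent variables, each to a value of positive probability, and there are countably many possibilities for the set of changed variables. So $(c,n,\gamma)$ is a cut edge with positive probability, a contradiction.

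\medskip\noindent{\it Step 4: The families.}
Let $\cG_{c,n}$ consist of the geodesics of the combs that form $W_{c,n}$, together with the edges of $\mathcal A_{c,n'}$ for all $n'\ge n$, all with color $c$. These families decrease in $n$, and no member belongs to all of them. The union of $\cG_{c,n}$ is infinite and connected by Steps 2 and 3, since $W_{c,n'}\subset W_{c,n}$ for $n'\geq n$. The family $\bigcup_c\cG_{c,1}$ is $(K,30m_0+1)$-sparse. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:cayley}}\label{sec:main}

In every case, i.i.d.\ uniform weights give $N=0$ by Remark~\ref{rem:dependence}.

\medskip\noindent{\it Item 1.}
A two-ended quasi-transitive graph has linear growth, say $|B(o,R)|\le cR$ for $R\geq1$. An infinite component that meets $B(o,R)$ has at least $R$ vertices in $B(o,2R)$. Hence $N\le2c$, and Theorem~\ref{thm:obstruction} gives $N=0$.

\medskip\noindent{\it Item 2.}
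Theorem~\ref{thm:obstruction} gives $\cK\subset\{0,\infty\}$. The graph $G$ is nonamenable in this case (see \cite[Ch.~8]{LP}), and hence transient. On a transient quasi-transitive graph, all trees of the wired uniform spanning forest have one end \cite{LMS}, and the forest is a factor through Wilson's algorithm (see \cite{ARS}). Lemma~\ref{lem:realize} gives factor weights with $N\ge1$, so $N=\infty$ a.s.

\medskip\noindent{\it Items 3 and 4.}
The upper bound in item 3 is part of Theorem~\ref{thm:planar}. To obtain a value $k\geq1$, apply Lemma~\ref{lem:realize} to $k$ of the trees from Theorem~\ref{thm:planar} or Theorem~\ref{thm:trees}. \qed

\medskip
For the corollary, it remains to check that a one-ended transitive graph excludes a minor exactly when it is planar, a dichotomy that goes back to Thomassen \cite{Tho}. A planar graph excludes $K_5$. Conversely, the invariant set in Lemma~\ref{lem:torso} must be all of $V$ when $\Gamma$ is transitive, so $G=G_A$ is planar. \qed

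\end{document}
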